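\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{\sc{Theorem:}}[section]
\newtheorem{lemma}[theorem]{\sc{Lemma:}}
\newtheorem{proposition}[theorem]{\sc{Proposition:}}
\newtheorem{corollary}[theorem]{\sc{Corollary:}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc{Remark:}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\WF}{\operatorname{WF}}

\begin{document}

\title[RAY TRANSFORMS ON ANOSOV SURFACES]{THE MAGNETIC AND THERMOSTAT RAY TRANSFORMS ON ANOSOV SURFACES IN EVERY DEGREE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an Anosov flow on the unit tangent bundle of a closed, oriented Riemannian surface, driven by a magnetic field together with a Gaussian thermostat. We prove that its ray transform is injective, modulo potential tensors, on sums of tensors of arbitrary degree. This answers a question of Jane and Paternain. More generally, for any connection and any Higgs field, a smooth solution of the transport equation with a source of finite degree has finite degree, with a sharp bound. No curvature condition is imposed. The result fails for forces which are quadratic in the velocity. We give applications to invariant distributions and to entropy production.
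\end{abstract}
\maketitle

\section{Introduction}

Let \((M,g)\) be a closed, connected, oriented Riemannian surface, and let \(\pi:SM\to M\) be its unit tangent bundle. Write \(X\) for the geodesic vector field, \(V\) for the generator of the rotations \(R_\theta\) of the fibres, and \(X_\bot:=[X,V]\). A real function \(\lambda\in C^\infty(SM)\) determines a vector field
\[F:=X+\lambda V.\]
The orbits of its flow \(\varphi_t\) project to the unit speed curves with geodesic curvature \(\lambda\). If \(\lambda\) is a function on \(M\), this is the \emph{magnetic flow} of the \(2\)-form \(\lambda\,d\mathrm{vol}_g\). If \(\lambda\) is a \(1\)-form, it is a \emph{Gaussian thermostat}, which need not preserve any volume form. We call \((M,g,\lambda)\) a \emph{thermostat} when \(\lambda\) is the sum of a function and a \(1\)-form. Thus magnetic and geodesic flows are special cases.

We assume that the flow is Anosov: there is a continuous invariant splitting \(T(SM)=\R F\oplus E^u\oplus E^s\) such that \(E^s\) is exponentially contracted in forward time and \(E^u\) in backward time. Then \(M\) has genus at least \(2\) and the flow is transitive \cite{PT,Gh}. The \emph{ray transform} of \(f\in C^\infty(SM)\) assigns to a closed orbit \(\gamma\) of period \(T\) the number
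\[I(f)(\gamma):=\int_0^Tf(\gamma(t))\,dt.\]
By the smooth Livsic theorem \cite{LMM}, \(I(f)=0\) exactly when \(f=Fu\) for some \(u\in C^\infty(SM)\).

Every smooth function on \(SM\) has a Fourier expansion \(u=\sum_{k\in\mathbb Z}u_k\), with \(u_k\) in the space \(\Omega_k\) of smooth solutions of \(Vw=ikw\). We say that \(u\) has \emph{degree at most \(m\)} if \(u_k=0\) for \(|k|>m\). Equivalently, \(u\) is induced by a sum of symmetric tensors of ranks \(0,\dots,m\). For a thermostat, \(F\) raises the degree by at most one. The tensor tomography problem asks for the converse: if \(Fu\) has degree at most \(m\), must \(u\) have degree at most \(m-1\)?

For geodesic flows the answer is yes. This is due to Guillemin and Kazhdan \cite{GK} in negative curvature. On Anosov surfaces it was proved in \cite{DS} for \(m\le1\), in \cite{PSU} for \(m=2\), and by Guillarmou \cite{Gu} for all \(m\).

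For Anosov magnetic flows it was proved in \cite{DP05} for \(m\leq1\) and by Ainsworth \cite{Ai} for \(m=2\). Beaufort \cite{Be} has recently treated every \(m\), in every dimension, under a negative curvature condition which becomes more restrictive as \(m\) grows. For Anosov thermostats the case \(m\le1\) is in \cite{DP07}. Jane and Paternain \cite{JP} proved the case \(m=2\) up to a finite dimensional space, and asked whether this space is always zero. For Gaussian thermostats there are positive answers under curvature conditions \cite{JP,AZ,AR}. Our first result settles the problem.

\begin{theorem}\label{main}
Let \((M,g,\lambda)\) be an Anosov thermostat, for instance an Anosov magnetic flow. Let \(f\) be a sum of symmetric tensors of rank at most \(m\), and suppose that \(I(f)=0\). If \(m\geq1\), then \(f=(X+\lambda V)a\) with \(a\in C^\infty(SM)\) of degree at most \(m-1\). If \(m=0\), then \(f=0\).
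\end{theorem}

We deduce this from a theorem which allows attenuation. Let \(\cE\to M\) be a complex vector bundle, \(\nabla\) a connection on it, and \(\Phi\) a smooth endomorphism of \(\cE\), called a Higgs field. Neither is required to be compatible with a metric. We call
\[P:=(\pi^*\nabla)_F+\Phi,\]
acting on sections of \(\pi^*\cE\), a \emph{transport operator}. These sections also have Fourier expansions, and we keep the notation \(\Omega_k\). We have \(P=P_-+P_0+P_+\), where \(P_0\) preserves \(\Omega_k\) and \(P_\pm:\Omega_k\to\Omega_{k\pm1}\). For \(P=F\),
\[F_\pm=\eta_\pm+\lambda_{\pm1}V,\qquad F_0=\lambda_0V,\qquad \eta_\pm:=\tfrac12(X\pm iX_\bot).\]
Let \(d(P)\) be the least integer \(d\geq1\) such that \(P_+\) is injective on \(\Omega_k\) and \(P_-\) is injective on \(\Omega_{-k}\) for all \(k\geq d\). It is finite, by Lemma~\ref{CR} below.

\begin{theorem}\label{degree}
Let \(P\) be a transport operator over an Anosov thermostat. Let \(m\geq0\), put \(n:=\max\{m,d(P)\}\), and let \(u\) be a smooth section of \(\pi^*\cE\).
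\begin{enumerate}
\item If \((Pu)_k=0\) for all \(k<-m\), then \(u_k=0\) for all \(k\le-n\).
\item If \((Pu)_k=0\) for all \(k>m\), then \(u_k=0\) for all \(k\geq n\).
\end{enumerate}
In particular, if \(Pu\) has degree at most \(m\), then \(u\) has degree at most \(n-1\).
\end{theorem}

The constant \(d(P)\) cannot be lowered. Indeed, if \(d=d(P)\geq2\), then there is a nonzero \(u\in\Omega_{\pm(d-1)}\) with \(P_\pm u=0\), and \(Pu\) has degree at most \(d-1\). In negative curvature, finite degree theorems of this kind were obtained in \cite{GPSU,PS,AR} from energy and Carleman estimates. To our knowledge Theorem~\ref{degree} is new for Anosov surfaces even when \(\lambda=0\).

\begin{corollary}\label{cor}
Let \((M,g,\lambda)\) be an Anosov thermostat.
\begin{enumerate}
\item Let \(A\) be either a complex function on \(SM\) of degree at most \(1\), or a matrix valued function on \(M\). If \(u\) is smooth and \((F+A)u\) has degree at most \(m\), where \(m\geq1\), then \(u\) has degree at most \(m-1\).
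\item Let \(A_1,A_2\) be matrix valued functions of degree at most \(1\). Every smooth matrix solution of \(Fu+A_1u-uA_2=0\) has finite degree. If \(A_1\) and \(A_2\) have degree \(0\), then \(u\) is constant.
\end{enumerate}
\end{corollary}

The case \(A=V\lambda\), \(m=1\) of part (1) is the attenuated tomography problem of \cite{EC}. It is identified there as the only step in a rigidity theorem for Gaussian thermostats which requires negative curvature.

The class of forces \(\lambda\) that we treat is the largest that can be described by degree.

\begin{proposition}\label{sharp}
On every closed, oriented surface of negative curvature there are real \(\lambda\in\Omega_{-2}\oplus\Omega_2\), arbitrarily small in \(C^\infty\), with the following property. The flow of \(F=X+\lambda V\) is Anosov, and there is a real \(f\) of degree at most \(2\) with \(I(f)=0\) which is not of the form \(Fa\) for any smooth \(a\) of finite degree.
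\end{proposition}

The proofs in \cite{PSU,Ai,Gu} start from the Pestov identity, which yields invariant distributions with a prescribed lowest mode, and then multiply such distributions. In the presence of attenuation that identity has no useful sign, and we do not use it. We keep the idea of multiplying by distributions \(a\) with \(Fa=0\) and no negative modes, and Guillarmou's use of their wavefront sets. We also use the correspondence between these distributions and holomorphic functions on the transport twistor space \(Z\), due to Bohr, Lefeuvre and Paternain \cite{BP,BLP}.

The new step is to multiply the unknown \(u\) itself by \(a\), and then to divide. We show that the negative part of \(ua\) ranges over a finite dimensional space. So it vanishes for many \(a\), and for these \(u=(ua)/a\) extends meromorphically into the fibres of \(Z\). A construction with wave packets shows that the common zeros of these \(a\) form a compact set. Since the zero section is the only compact curve in \(Z\), it carries all the poles of \(u\). This says that the modes of \(u\) are bounded below.

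Invariant distributions with a prescribed lowest mode now come out as a consequence.

\begin{theorem}\label{surj}
Let \((M,g,\lambda)\) be an Anosov thermostat and let \(P=F+A\), where \(A\) is a complex function of degree at most \(1\). If \(m\geq1\) and \(q\in\Omega_m\) satisfies \(P_-q=0\), then there is a distribution \(w=\sum_{k\geq m}w_k\) with \(Pw=0\) and \(w_m=q\).
\end{theorem}

For \(A=V\lambda\) we have \(P=-F^*\), and this is a surjectivity statement for the adjoint of the ray transform.

Our last result extends the application to entropy production in \cite{Ai} from rank \(2\) to any rank. Take an Anosov magnetic flow and a real symmetric tensor \(q\). For small \(s\) the vector field \(\mathbf G_s:=X+(\lambda+sq)V\) is Anosov. Its entropy production is \(e(s):=-\int\operatorname{div}\mathbf G_s\,d\rho_s\), where \(\rho_s\) is its SRB measure.

\begin{theorem}\label{entropy}
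If \(q\) has rank \(m\geq1\), then \(e(0)=e'(0)=0\) and \(e''(0)\geq0\). Equality holds if and only if \(Vq=(X+\lambda V)a\) for some smooth \(a\) of degree at most \(m-1\).
\end{theorem}

Our method is two dimensional. It does not address tensor tomography for Anosov flows in higher dimensions, which as far as we know remains open for \(m\geq2\), even for geodesic flows.

\section{Estimates for the Truncated Transport Operator}\label{sec:est}

In this section and the next, \(P\) is a transport operator over an Anosov thermostat. Fix a Hermitian metric and an auxiliary unitary connection on \(\cE\). Together with the Sasaki metric they define a Laplacian on \(\pi^*\cE\), and hence Sobolev norms \(\|\cdot\|_s\). Distinct Fourier modes are orthogonal for each of these norms. We write \(w_{\geq k}:=\sum_{j\geq k}w_j\), and similarly for other inequalities. We denote by \(C^\infty_{\geq k}\), \(H^s_{\geq k}\) and \(\cD'_{\geq k}\) the spaces of sections with \(w=w_{\geq k}\).

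The divergence of \(F\) for the Liouville measure is the \(1\)-form \(V\lambda\), so \(-P^*\) is again a transport operator. So is the complex conjugate of \(P\), which acts on \(\pi^*\overline{\cE}\). Conjugation exchanges the modes \(k\) and \(-k\), so each statement below has a mirror image.

In an isothermal coordinate \(z\), with \(g=e^{2\psi}|dz|^2\) and fibre angle \(\theta\), we have
\begin{equation}\label{local}
F=e^{-\psi}\big(e^{i\theta}\partial_z+e^{-i\theta}\partial_{\bar z}\big)+c(z,e^{i\theta})\,\partial_\theta ,
\end{equation}
where \(c(z,\mu)=c_{-1}(z)\mu^{-1}+c_0(z)+c_1(z)\mu\).

\begin{lemma}\label{CR}
The number \(d(P)\) is finite. It equals \(1\) if \((\cE,\nabla)\) is a direct sum of line bundles of degree zero with connections.
\end{lemma}
\begin{proof}
Identify \(\Omega_k\) with the sections of \(K_M^k\otimes\cE\), where \(K_M\) is the canonical bundle. By \eqref{local}, \(P_-\) acts on it as a Cauchy--Riemann operator. In particular \(F_-\) makes \(K_M\) into a holomorphic line bundle \(\mathcal N\) of positive degree, and \(P_-\) makes \(\cE\) into a holomorphic bundle. By the Leibniz rule, the kernel of \(P_-\) on \(\Omega_k\) consists of the holomorphic sections of \(\mathcal N^k\otimes\cE\). There are none for \(k\ll0\), as one sees by filtering \(\cE\) with line bundle quotients. In the special case there are none for \(k\leq-1\). For \(P_+\), take conjugates.
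\end{proof}

By \cite[Lemma 4.1]{DP07}, \(V\) is everywhere transverse to both \(\R F\oplus E^s\) and \(\R F\oplus E^u\). So the components \(e^u\in E^u\) and \(e^s\in E^s\) of \(V\) are continuous and nowhere zero. Define positive functions \(j_t^u,j_t^s\) by
\[d\varphi_t\,e^u(p)=j^u_t(p)\,e^u(\varphi_tp),\qquad d\varphi_t\,e^s(p)=j^s_t(p)\,e^s(\varphi_tp).\]
There are \(\Lambda\geq1\) and \(\nu>0\) such that
\begin{equation}\label{rates}
j^u_t,\ j^s_{-t}\geq\Lambda^{-1}e^{\nu t}\quad(t\geq0),\qquad \Lambda^{-1}\leq j^u_t,\ j^s_t\leq\Lambda\quad(|t|\leq1).
\end{equation}

For \(\xi\in T^*(SM)\setminus0\) put \(\sigma:=\xi(V)\), \(\xi^u:=\xi(e^u)\) and \(\xi^s:=\xi(e^s)\). On the characteristic set \(\Sigma:=\{\xi(F)=0\}\) we have \(\sigma=\xi^u+\xi^s\). The lift of \(\varphi_t\) to \(T^*(SM)\) preserves \(\Sigma\), divides \(\xi^u\) by \(j^u_t\) and divides \(\xi^s\) by \(j^s_t\). Let
\[L:=\Sigma\cap\{\xi^u\xi^s=0\}.\]
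This set has four components, and \(\sigma\neq0\) on it. Each component is a radial source for the lifted flow or for its reverse. The direction of every half trajectory in \(\Sigma\) tends to \(L\).

\begin{lemma}\label{cross}
A trajectory in \(\Sigma\) meets \(\{\sigma=0\}\) at most once, and \(\sigma\) changes sign there. Hence from each point of \(\Sigma\cap\{\sigma>0\}\) there is a half trajectory which stays in \(\{\sigma>0\}\) and whose direction tends to \(L\cap\{\sigma>0\}\).
\end{lemma}
\begin{proof}
Along a trajectory \(\dot\sigma=\xi([F,V])\), and \([F,V]=X_\bot-(V\lambda)V\). Since \(F,V,X_\bot\) is a frame, \(\dot\sigma\neq0\) on \(\Sigma\cap\{\sigma=0\}\). The latter set has two components, distinguished by the sign of \(\xi^u\), and this sign is preserved by the flow. So \(\dot\sigma\) has the same sign at all zeros of \(\sigma\) on a given trajectory, and there is at most one zero.
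\end{proof}

In the coordinates of \eqref{local}, \(\sigma\) is the variable dual to \(\theta\). Taking Fourier transforms in \(z\) and Fourier series in \(\theta\) gives three elementary facts about a distribution \(w\).
\begin{enumerate}
\item[(W1)] If the modes of \(w\) are bounded below, then \(\WF(w)\subset\{\sigma\geq0\}\). If they are bounded above, then \(\WF(w)\subset\{\sigma\leq0\}\).
\item[(W2)] If \(\WF(w)\subset\{\sigma>0\}\), then \(w_{\leq k}\) is smooth for each \(k\).
\item[(W3)] If \(\WF(w)\) misses \(\{\sigma=0\}\), then each \(w_k\) is smooth.
\end{enumerate}

We also need the standard microlocal estimates for an operator with scalar principal symbol \(i\xi(F)\); see \cite[Propositions 2.4--2.6]{DZ} and \cite[Appendix E]{DZb}. Let \(A,A',B\) be pseudodifferential operators of order \(0\) with scalar symbols. There is \(s_0>0\), depending on \(P\), such that for \(s\geq s_0\) the inequality
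\begin{equation}\label{micro}
\|Av\|_s\leq C\big(\|BPv\|_s+\|A'v\|_s+\|v\|_0\big),\qquad v\in C^\infty,
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item \emph{Ellipticity:} \(\WF'(A)\) misses \(\Sigma\), \(B\) is elliptic on \(\WF'(A)\), and \(A'=0\).
\item \emph{Propagation:} each point of \(\WF'(A)\) is joined to the elliptic set of \(A'\) by a segment of a trajectory along which \(B\) is elliptic.
\item \emph{Radial estimate:} \(B\) is elliptic on a component of \(L\), the set \(\WF'(A)\) lies in a sufficiently small conic neighbourhood of that component, and \(A'=0\).
\end{itemize}
Combining these with a microlocal partition of unity gives
\begin{equation}\label{global}
\|v\|_s\leq C\big(\|Pv\|_s+\|v\|_0\big).
\end{equation}
By Lemma~\ref{cross} the same argument can be carried out within \(\{\sigma>0\}\). That is, if \(\WF'(A)\subset\{\sigma>0\}\), then there is \(B\) with \(\WF'(B)\subset\{\sigma>0\}\) such that
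\begin{equation}\label{half}
\|Av\|_s\leq C\big(\|BPv\|_s+\|v\|_0\big).
\end{equation}

The next proposition is related to the finite dimensionality theorems of \cite{DS,JP}. Its proof uses the ellipticity of a normal operator, as in \cite{DPSU,Gu,MR}.

\begin{proposition}\label{apriori}
For \(k\in\mathbb Z\) and \(s\geq s_0\) there is \(C>0\) such that
\[\|v\|_s\leq C\big(\|(Pv)_{>k}\|_{s+1}+\|v\|_0\big),\qquad v\in C^\infty_{\geq k}.\]
\end{proposition}
\begin{proof}
Let \(\Pi\) be the projection onto the modes \(k-1\) and \(k\). Then \(Pv=r+\omega\), where \(r:=(Pv)_{>k}\) and \(\omega:=\Pi Pv\). Note that \(\|\omega\|_{-1}\leq C\|v\|_0\). By \eqref{global} it suffices to prove
\begin{equation}\label{goal}
\|\omega\|_s\leq C\big(\|r\|_{s+1}+\|v\|_0\big).
\end{equation}
The propagator \(e^{tP}\) is pullback by \(\varphi_t\) followed by a smooth bundle isomorphism. Take \(\chi\in C_c^\infty(\R)\) with small support and equal to \(1\) near \(0\). Put
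\[W:=\int\chi(t)e^{tP}\,dt,\qquad W':=\int\chi'(t)e^{tP}\,dt,\qquad N:=\Pi W\Pi.\]
Since \(WP=-W'\), we have
\begin{equation}\label{normal}
N\omega=-\Pi Wr-\Pi W'v.
\end{equation}

Regard \(N\) as an operator on \(M\). Locally, its entry from the mode \(l\) to the mode \(j\) is
\[w\mapsto\frac1{2\pi}\int_0^{2\pi}\!\!\int\chi(t)\,b_{jl}(x,t,\theta)\,w\big(\pi\varphi_t(x,\theta)\big)\,dt\,d\theta,\]
where \(b_{jl}\) is smooth and \(b_{jl}(x,0,\theta)=e^{i(l-j)\theta}\operatorname{Id}\). On each of the sets \(\pm t>0\), the pair \((|t|,\theta)\) is a system of polar coordinates about \(x\). Hence \(N\) is a classical pseudodifferential operator of order \(-1\). Its principal symbol at \(\zeta\in T^*_xM\) is the same as for straight lines:
\[\int_0^{2\pi}\delta\big(\zeta(v_\theta)\big)e^{i(l-j)\theta}\,d\theta\cdot\operatorname{Id},\]
where \(v_\theta\) is the unit vector with angle \(\theta\). The two unit vectors killed by \(\zeta\) are opposite. So the integral is \(0\) if \(|l-j|=1\) and is \(2/|\zeta|\) if \(l=j\). Thus \(N\) is elliptic, and
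\begin{equation}\label{Nell}
\|\omega\|_s\leq C\big(\|N\omega\|_{s+1}+\|v\|_0\big).
\end{equation}

It remains to estimate \(\Pi W'v\). Let \(\Gamma\) be the image of \(\Sigma\cap\{\sigma=0\}\) under the lifted flow at the times \(t\in\operatorname{supp}\chi'\). It is a closed conic set, and it misses \(\{\sigma=0\}\) by Lemma~\ref{cross}. For any distribution \(w\), all the \(P^jW'w\) lie in one Sobolev space, so \(\WF(W'w)\subset\Sigma\). Consequently, if \(\WF(w)\) misses \(\Gamma\), then \(\WF(W'w)\) misses \(\{\sigma=0\}\), and \(\Pi W'w\) is smooth by (W3).

Choose \(A_\pm\) with \(\WF'(A_\pm)\subset\{\pm\sigma>0\}\) and with \(A_++A_-=1\) microlocally near \(\Gamma\). We have just seen that \(\Pi W'(1-A_+-A_-)\) is smoothing. By (W1), \(A_-\) is smoothing on \(\cD'_{\geq k}\). The closed graph theorem and \eqref{half} now give
\[\|\Pi W'v\|_{s+1}\leq C\big(\|A_+v\|_{s+1}+\|v\|_0\big)\leq C\big(\|Br\|_{s+1}+\|B\omega\|_{s+1}+\|v\|_0\big),\]
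where \(\WF'(B)\subset\{\sigma>0\}\). By (W1) the operator \(B\Pi\) is smoothing, so \(\|B\omega\|_{s+1}\leq C\|v\|_0\). Together with \eqref{normal} and \eqref{Nell}, this proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{solve}
For each \(k\) the space
\[\cK_k(P):=\{v\in C^\infty_{\geq k}:(Pv)_{>k}=0\}\]
is finite dimensional. Moreover, the following holds for all sufficiently large \(s\). If \(r\in H^{-s}_{\geq k}\) is orthogonal to \(\cK_k(-P^*)\), then there is \(w\in H^{-s-1}_{\geq k+1}\) with
\[Pw=r,\qquad\|w\|_{-s-1}\leq C_s\|r\|_{-s}.\]
\end{lemma}
\begin{proof}
Let \(\cK^s\) be the space of \(v\in H^s_{\geq k}\) with \((Pv)_{>k}=0\). By approximation, Proposition~\ref{apriori} gives \(\|v\|_{s_0}\leq C\|v\|_0\) on \(\cK^{s_0+2}\). So this space is finite dimensional, by Rellich's theorem. The spaces \(\cK^s\) decrease with \(s\), and therefore equal \(\cK_k(P)\) for large \(s\).

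For such \(s\) we claim that \(\|v\|_s\leq C\|(Pv)_{>k}\|_{s+1}\) for all \(v\in C^\infty_{\geq k}\) which are \(L^2\)-orthogonal to \(\cK_k(P)\). If not, take a sequence of counterexamples with \(\|v\|_s=1\) which converges in \(L^2\). By Proposition~\ref{apriori} it converges in \(H^s\). The limit is a nonzero element of \(\cK^s=\cK_k(P)\) orthogonal to \(\cK_k(P)\), which is absurd.

Apply the claim to \(-P^*\). It shows that \((P^*v)_{>k}\mapsto\langle v,r\rangle\) is well defined for \(v\in C^\infty_{\geq k}\), and has norm at most \(C\|r\|_{-s}\) with respect to \(\|\cdot\|_{s+1}\). By the Hahn--Banach theorem it is represented by some \(w\in H^{-s-1}_{\geq k+1}\) satisfying the stated bound. Then \(Pw-r\) lies in \(\cD'_{\geq k}\) and is orthogonal to \(C^\infty_{\geq k}\), so it vanishes.
\end{proof}

\section{Fibrewise Holomorphic First Integrals}\label{sec:hol}

Consider the space of scalar distributions
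\[\cA:=\{a\in\cD'_{\geq0}:Fa=0\}.\]
For the whole of this section, fix \(m\geq0\) and a smooth section \(u\) with \((Pu)_{<-m}=0\). Define
\[H_ua:=(ua)_{\leq-m},\qquad\cA_u:=\{a\in\cA:H_ua=0\}.\]

\begin{lemma}\label{hankel}
The space \(H_u(\cA)\) is finite dimensional.
\end{lemma}
\begin{proof}
Let \(a\in\cA\). Its wavefront set is flow invariant and lies in \(\Sigma\cap\{\sigma\geq0\}\). By Lemma~\ref{cross} it lies in \(\{\sigma>0\}\). The same then holds for \(ua\), so \(v:=H_ua\) is smooth by (W2). Both \(P(ua)=(Pu)a\) and \(P\big((ua)_{>-m}\big)\) belong to \(\cD'_{\geq-m}\). Therefore \((Pv)_{<-m}=0\). Thus \(\bar v\in\cK_m(\overline P)\), and Lemma~\ref{solve} applies.
\end{proof}

We now recall the transport twistor space; see \cite{BP,BLP}, and \cite{BP2} for thermostats. Let \(Z:=\{(x,v)\in TM:|v|<1\}\), with local coordinates \(z\) and \(\mu=|v|e^{i\theta}\). In the notation of \eqref{local}, put
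\[\Xi:=\partial_{\bar z}+\mu^2\partial_z+ie^{\psi}\mu^2c(z,\mu)\,\partial_\mu.\]
The coefficients are polynomials in \(\mu\), and on \(|\mu|=1\) the field \(\Xi\) agrees with \(e^\psi\mu F\) modulo \(\partial_{\bar\mu}\). It follows that the span of \(\Xi\) and \(\partial_{\bar\mu}\) does not depend on the chart. The two fields commute, and for \(|\mu|<1\) they form a basis together with their conjugates. By the Newlander--Nirenberg theorem they span the \((0,1)\) bundle of a complex structure on \(Z\).

The fibres of \(Z\) are complex curves. So is the zero section \(M_0\), because \(\Xi=\partial_{\bar z}\) at \(\mu=0\). The normal bundle of \(M_0\) is \(TM\), so \(M_0\cdot M_0=\chi(M)<0\).

\begin{lemma}\label{curves}
A compact analytic subset of \(Z\) is contained in the union of \(M_0\) and a finite set.
\end{lemma}
\begin{proof}
It suffices to exclude an irreducible compact curve \(\mathcal C\neq M_0\). Since \(Z\) retracts onto \(M_0\), we have \([\mathcal C]=l[M_0]\), where \(l\) is the intersection number of \(\mathcal C\) with a fibre. The curve meets some fibre and is not contained in it, so \(l>0\) by positivity of intersections. Positivity of intersections then gives the contradiction \(0\leq\mathcal C\cdot M_0=l\chi(M)<0\).
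\end{proof}

For \(\tau>0\) and \(w\) with modes bounded below, put \(S_\tau w:=\sum_ke^{-k\tau}w_k\). If \(w=\sum_{k\geq0}w_k(z)e^{ik\theta}\) is a distribution, then \(\widetilde w:=\sum_kw_k(z)\mu^k\) is a distribution on \(Z\). It satisfies \(\partial_{\bar\mu}\widetilde w=0\), and \(\Xi\widetilde w\) is the extension of \(e^\psi e^{i\theta}Fw\) defined in the same way. This system is elliptic. So if \(Fw\) is smooth, then \(\widetilde w\) is smooth on \(Z\), each \(w_k\) is smooth, and \(S_\tau w(x,v)=\widetilde w(x,e^{-\tau}v)\). If \(w\in\cA\), then \(\widetilde w\) is holomorphic. We need a quantitative form of this regularity near the boundary.

\begin{lemma}\label{interior}
For each integer \(s\geq0\) there are \(C,h_0>0\) with the following property. If \(w\in H^{-s}_{\geq0}\) is scalar and \(r:=Fw\) is smooth, then for \(0<h\leq h_0\),
\[\sup_{SM}|S_hw|\leq Ch^{-s-1}\|w\|_{-s}+C\sum_{k\geq-1}e^{-kh/4}\|r_k\|_{C^2}.\]
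In particular, if \(a\in\cA\cap H^{-s}\), then
\begin{equation}\label{modes}
\sup_{SM}|a_k|\leq C(1+k)^{s+1}\|a\|_{-s}.
\end{equation}
\end{lemma}
\begin{proof}
Given \(p\in SM\), take flow box coordinates \((t,y)\in\R\times\R^2\) centred at \(p\), with \(F=\partial_t\) and \(|t|<t_0\). These can be chosen with bounds independent of \(p\). On the box \(\mathcal O:=\{|t|<t_0,\ |Y|<1,\ \frac12<R<2\}\) define
\[G(t,Y,R):=(S_{hR}w)(t,hY).\]
Then \(D_1G=0\) and \(D_2G=(S_{hR}r)(t,hY)\), where
\[D_1:=\partial_R-ihV,\qquad D_2:=F+(e^{-hR}-1)F_++(e^{hR}-1)F_-.\]
In the variables \((t,Y,R)\) the coefficients of these vector fields extend smoothly to \(h=0\). Let \(b(t)\in\R^2\) be the \(y\)-component of \(V\) at \((t,0)\). Since \(F_--F_+=i[V,F]\), at \(h=0\) we get
\[D_1=\partial_R-i\,b(t)\cdot\partial_Y,\qquad D_2=\partial_t-iR\,b'(t)\cdot\partial_Y.\]
The vectors \(b(t)\) and \(b'(t)\) are independent, because \(F,V,[F,V]\) is a frame. So \((D_1,D_2)\) is an elliptic system, uniformly for small \(h\). Interior elliptic estimates and Sobolev embedding give
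\[|S_hw(p)|=|G(0,0,1)|\leq C\big(\|G\|_{H^{-s}(\mathcal O)}+\|D_2G\|_{C^2(\mathcal O)}\big).\]

For a test function \(\zeta\) on \(\mathcal O\), the function \(h^{-2}\zeta(t,y/h,R)\) of \((t,y)\) has \(H^s\) norm at most \(Ch^{-s-1}\|\zeta(\cdot,\cdot,R)\|_{H^s}\). Also \(S_\tau\) is a contraction on \(H^{-s}_{\geq0}\). Hence \(\|G\|_{H^{-s}(\mathcal O)}\leq Ch^{-s-1}\|w\|_{-s}\). The term \(\|D_2G\|_{C^2}\) is bounded by the sum in the statement, since \((1+h|k|)^2e^{-khR}\leq Ce^{-kh/4}\). Finally, \eqref{modes} follows from \(\sup|a_k|\leq e^{kh}\sup|S_ha|\) with \(h=h_0/(1+k)\).
\end{proof}

With the constants of \eqref{rates}, put \(c_0:=1/(2\Lambda^2)\) and \(C_0:=4\Lambda^2\). Fix \(T_0\geq1\) such that
\begin{equation}\label{T0}
\frac{2e^{-\nu T_0}}{c_0\nu}\leq\frac{e^{-C_0}}8.
\end{equation}
The same constants work on every finite cover of \(M\). The following proposition is the main construction of the paper.

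\begin{proposition}\label{peak}
Suppose that every closed orbit has period greater than \(2T_0+2\). Then there are an integer \(s'\) and \(h_0>0\) with the following property. For every \(p\in SM\) and \(0<h<h_0\) there is \(a\in\cA_u\) with
\[|S_ha(p)|\geq e^{-C_0}/8,\qquad\|a\|_{-s'}\leq h^{-1}.\]
\end{proposition}
\begin{proof}
By compactness it is enough to treat the points \(p\) near a given \(p_0\). We write \(O(h^\infty)\) for a term which is \(O(h^n)\) for every \(n\). For functions this is meant in every \(C^j\) norm, unless another norm is named.

\emph{Step 1: a wave packet.} The orbit segment \(\{\varphi_tp_0:|t|\leq T_0+1\}\) is embedded. So it has a flow box \(\{|t'|<T_0+1,\ |y|<\varepsilon\}\), centred at \(p_0\), in which \(F=\partial_{t'}\). Let \(\Theta\) be the linear function of \(y\) with \(d\Theta(e^u)=d\Theta(e^s)=1\) at \(p_0\). At the point \((t',0)\) these two numbers equal \(1/j^u_{t'}(p_0)\) and \(1/j^s_{t'}(p_0)\). After shrinking \(\varepsilon\), both lie in \([1/(2\Lambda),2\Lambda]\) wherever \(|t'|\leq1\).

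Choose a smooth function \(0\leq\beta\leq1\) with compact support in \(\{|t'|<1,\ |y|<\varepsilon\}\) and equal to \(1\) on \(\{|t'|\leq\frac12,\ |y|\leq\varepsilon/2\}\). Put
\[\beta_t:=\beta\circ\varphi_t,\qquad\Theta_t:=\Theta\circ\varphi_t,\qquad w^t:=\beta_te^{i\Theta_t/h}.\]
Since \(F\Theta=0\), on the support of \(\beta_t\) we have
\[J_t:=V\Theta_t=j^u_t\cdot d\Theta(e^u)\circ\varphi_t+j^s_t\cdot d\Theta(e^s)\circ\varphi_t.\]
Therefore, by \eqref{rates},
\begin{equation}\label{J}
J_t\geq c_0e^{\nu|t|}\quad(t\in\R),\qquad J_t\leq C_0\quad(|t|\leq1).
\end{equation}

There is \(\ell>0\) such that, for every \(j\), the derivatives of order \(j\) of \(\beta_t\) and \(\Theta_t\) are \(O(e^{j\ell|t|})\). This is the usual bound for a smooth flow on a compact manifold. Put
\[T:=\frac1{4\ell}\log\frac1h,\qquad\delta:=\frac\nu{4\ell},\]
so that \(he^{2\ell T}=h^{1/2}\) and \(e^{\nu T}=h^{-\delta}\). We claim that, uniformly for \(|t|\leq T\),
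\begin{equation}\label{lowmodes}
\sum_{k\leq c_0e^{\nu|t|}/(2h)}(w^t)_k=O(h^\infty).
\end{equation}
Indeed, the phase in the integral defining \((w^t)_k\) has \(\theta\)-derivative \((J_t-hk)/h\). For these \(k\) we have \(J_t-hk\geq c_0/2+h\max\{-k,0\}\). Derivatives of \(J_t\) of order \(j\geq1\) are \(O(e^{2j\ell|t|})\). So each integration by parts in \(\theta\) gains a factor \(h^{1/2}(1+h\max\{-k,0\})^{-1}\). Differentiating a fixed number of times, and summing over \(k\), costs only a fixed power of \(h\). This proves the claim.

\emph{Step 2: an approximate first integral.} Define
\[q:=\Big(\int_{-T}^Tw^t\,dt\Big)_{\geq0},\qquad r:=Fq.\]
By \eqref{lowmodes}, \(q=\int_{-T}^Tw^t\,dt+O(h^\infty)\), and hence \(r=w^T-w^{-T}+O(h^\infty)\). So \(\|r\|_0\leq C\), the norm \(\|r\|_{C^2}\) is bounded by a power of \(1/h\), and the part of \(r\) with modes \(k\leq c_0h^{-1-\delta}/2\) is \(O(h^\infty)\). It follows that for every \(s\geq0\),
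\begin{equation}\label{rsmall}
\|r\|_{-s}\leq C_sh^{s(1+\delta)},\qquad\sum_{k\geq-1}e^{-kh/4}\|r_k\|_{C^2}=O(h^\infty).
\end{equation}

Similarly \(q=q'+O(h^\infty)\), where \(q'\) has only modes \(k>c_0/(2h)\) and \(\|q'\|_0\leq CT\). Only the modes of \(u\) below \(-c_0/(2h)\) contribute to \((uq')_{\leq-m}\). Since \(u\) is smooth,
\begin{equation}\label{Hsmall}
\|(uq)_{\leq-m}\|_0=O(h^\infty).
\end{equation}

\emph{Step 3: the size of \(S_hq\).} Let \(p=(t',y)\) with \(|t'|<\frac14\) and \(|y|<\varepsilon/2\). Let \(K_h(\theta):=\frac1{2\pi}\sum_ke^{-h|k|}e^{ik\theta}\) be the Poisson kernel. It is positive, has integral \(1\), and satisfies \(\int|K_h'|\leq1/h\) for small \(h\). We have
\[S_hq(p)=\int_{-T}^TI_t\,dt+O(h^\infty),\qquad I_t:=\int_{-\pi}^{\pi}K_h(\theta)\,w^t(R_\theta p)\,d\theta.\]
One integration by parts, using \eqref{J}, gives
\[|I_t|\leq c_0^{-1}e^{-\nu|t|}+Che^{2\ell|t|}.\]
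By \eqref{T0}, the times \(T_0\leq|t|\leq T\) contribute at most \(e^{-C_0}/8+o(1)\) as \(h\to0\).

For \(|t|\leq T_0\), substitute \(\theta=h\vartheta\). The measure \(K_h\,d\theta\) tends to \(d\vartheta/(\pi(1+\vartheta^2))\), whose Fourier transform at \(J>0\) is \(e^{-J}\). Hence, uniformly in \(t\) and \(p\),
\[I_t=\beta_t(p)\,e^{i\Theta_t(p)/h}e^{-J_t(p)}+o(1).\]
For these times \(\varphi_tp\) stays in the flow box, so \(\Theta_t(p)=\Theta(p)\) and there is no cancellation. For \(|t|\leq\frac14\) we have \(\beta_t(p)=1\) and \(J_t(p)\leq C_0\). So the times \(|t|\leq T_0\) contribute at least \(e^{-C_0}/2-o(1)\) in modulus. Altogether, for small \(h\),
\begin{equation}\label{big}
|S_hq(p)|\geq e^{-C_0}/4.
\end{equation}

\emph{Step 4: two corrections.} Fix an integer \(s\) with \(s\delta\geq3\), large enough for Lemma~\ref{solve} to apply to \(F\) with \(k=-1\). Since \(r=Fq\) and \(q\in C^\infty_{\geq0}\), the function \(r\) is orthogonal to \(\cK_{-1}(-F^*)\). So there is \(w\in H^{-s-1}_{\geq0}\) with \(Fw=r\) and \(\|w\|_{-s-1}\leq Ch^{s(1+\delta)}\). Then \(q-w\in\cA\), and by \eqref{Hsmall},
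\[\|H_u(q-w)\|_{-s-1}\leq Ch^{s(1+\delta)}.\]
By Lemma~\ref{hankel}, the restriction of \(H_u\) to \(\cA\cap H^{-s-1}\) has finite dimensional range. It therefore has a bounded right inverse on this range. So there is \(a'\in\cA\) with \(H_ua'=H_u(q-w)\) and \(\|a'\|_{-s-1}\leq Ch^{s(1+\delta)}\).

Put \(a:=q-w-a'\in\cA_u\). Since \(F(w+a')=r\), Lemma~\ref{interior} and \eqref{rsmall} give
\[\sup|S_h(w+a')|\leq Ch^{-s-2}h^{s(1+\delta)}+O(h^\infty)=O(h).\]
With \eqref{big}, this proves the first inequality of the proposition. The second holds with \(s'=s+1\), because \(\|a\|_{-s-1}\leq C\log(1/h)\).
\end{proof}

\section{Injectivity for Tensors of Arbitrary Degree}\label{sec:inj}

\begin{proposition}\label{bounded}
Let \(P\) be a transport operator over an Anosov thermostat, and let \(u\) be a smooth section with \((Pu)_{<-m}=0\) for some \(m\geq0\). Then the modes of \(u\) are bounded below.
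\end{proposition}
\begin{proof}
\emph{Step 1: removing short orbits.} A weak unstable leaf is complete and uniformly transverse to \(V\), so \(\pi\) restricts to a covering map from the leaf to \(M\). A closed orbit is homotopically nontrivial in its weak unstable leaf. Hence it projects to a noncontractible loop in \(M\), whose length is the period.

Only finitely many free homotopy classes contain a loop of length at most \(2T_0+2\), and \(\pi_1(M)\) is residually finite \cite{He}. So on a suitable finite cover all closed orbits have period greater than \(2T_0+2\). The hypotheses lift to this cover and the conclusion descends from it. We may therefore assume that Proposition~\ref{peak} applies.

\emph{Step 2: division.} The common zeros of the holomorphic functions \(\widetilde a\), \(a\in\cA_u\), form an analytic subset of \(Z\). By Proposition~\ref{peak} it lies in \(\{|v|\leq e^{-h_0}\}\), so it is compact. By Lemma~\ref{curves}, for all but finitely many \(x\in M\) the functions \(\widetilde a\) have no common zero in the punctured fibre over \(x\).

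Fix such an \(x\) and a unit vector \(v_0\) at \(x\). In the rest of the proof we evaluate all modes at \((x,v_0)\), so that they are numbers or vectors in \(\cE_x\). For \(a\in\cA_u\) put \(b:=ua\). The sequence \(u_k\) decays rapidly, and \(a_k\) grows at most polynomially by \eqref{modes}. So \(b_k=\sum_ju_{k-j}a_j\) grows at most polynomially. It vanishes for \(k\leq-m\), by the definition of \(\cA_u\). Thus
\[a(\mu):=\sum_{k\geq0}a_k\mu^k,\qquad b(\mu):=\sum_{k>-m}b_k\mu^k\]
are holomorphic in \(0<|\mu|<1\).

If \((a',b')\) is another such pair, then \(b(\mu)a'(\mu)=b'(\mu)a(\mu)\). Indeed, the coefficient of \(\mu^k\) on either side is the absolutely convergent sum \(\sum_{j,l\geq0}u_{k-j-l}a_ja'_l\). So the quotients \(b/a\) fit together to give one holomorphic function \(U\) on \(0<|\mu|<1\).

\emph{Step 3: boundary values.} We claim that, uniformly in \(\theta\),
\begin{equation}\label{bv}
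U(e^{-h+i\theta})\to u\big(R_\theta(x,v_0)\big)\qquad\text{as }h\to0.
\end{equation}
Put \(\mu:=e^{-h+i\theta}\), and take \(a\) from Proposition~\ref{peak} with \(p=R_\theta(x,v_0)\). Then \(|a(\mu)|\geq e^{-C_0}/8\), and \eqref{modes} gives \(|a_k|\leq Ch^{-1}(1+k)^{s'+1}\).

Let \(n:=\lfloor1/h\rfloor\), which exceeds \(m\) for small \(h\). Split \(u=u'+u''\), with \(u':=u_{\geq-n}\). Neither \(b\) nor \(u'a\) has modes below \(-n\), so
\[b=u'a+(u''a)_{\geq-n}.\]
By the rapid decay of \(u_j\),
\[|(u''a)_k|\leq Ch^{-1}\sum_{j<-n}|u_j|\,(1+|k|+|j|)^{s'+1}=O(h^\infty)(1+|k|)^{s'+1}.\]
Multiply by \(\mu^k\) and sum over \(k\geq-n\), noting that \(|\mu|^{-n}\leq e\). This gives \(b(\mu)=u'(\mu)a(\mu)+O(h^\infty)\). Dividing by \(a(\mu)\), we obtain
\[U(\mu)=\sum_{k\geq-n}u_k\mu^k+O(h^\infty).\]
Now \eqref{bv} follows by dominated convergence. In particular, the Laurent series of \(U\) is \(\sum_{k\in\mathbb Z}u_k\mu^k\).

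\emph{Step 4: the order of the pole.} Fix one nonzero \(a\in\cA_u\), independent of \(x\), and let \(a_l\) be its lowest nonzero mode. Then \(F_-a_l=0\). So \(a_l\) is a holomorphic section of \(\mathcal N^l\), and it has finitely many zeros in \(M\). If \(x\) is not one of them, then \(U=b/a\) has order at least \(1-m-l\) at \(\mu=0\). Thus for \(k\leq-m-l\) the mode \(u_k\) vanishes over all but finitely many points of \(M\). By continuity it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
In case (1), suppose that \(u\neq0\). By Proposition~\ref{bounded} it has a lowest nonzero mode \(u_l\). If \(l\leq-n\), then \(l-1<-m\), so \(P_-u_l=(Pu)_{l-1}=0\). Since \(-l\geq d(P)\), this forces \(u_l=0\), a contradiction. Case (2) follows by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The Livsic theorem gives a smooth \(a\) with \(Fa=f\), and \(d(F)=1\) by Lemma~\ref{CR}. If \(m\geq1\), then Theorem~\ref{degree} shows that \(a\) has degree at most \(m-1\). If \(m=0\), it shows that \(a\) is a function on \(M\). Then \(Fa\) has only the modes \(\pm1\), so \(f=(Fa)_0=0\).
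\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In part (1), Lemma~\ref{CR} gives \(d(F+A)=1\). In part (2), the map \(u\mapsto Fu+A_1u-uA_2\) is a transport operator on the trivial bundle of matrices, so \(u\) has finite degree. If \(A_1,A_2\) have degree \(0\), then its connection is trivial and \(d=1\). So \(u\) is a function on \(M\), and the modes \(\pm1\) of the equation say that \(du=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surj}]
We have \(d(-P^*)=1\). So Theorem~\ref{degree}(2), applied to \(-P^*\), shows that \(\cK_m(-P^*)=0\). Since \(P_-q=0\), we have \(Pq\in C^\infty_{\geq m}\). Lemma~\ref{solve} gives \(w'\in\cD'_{\geq m+1}\) with \(Pw'=-Pq\). Take \(w:=q+w'\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Take a nonzero \(\alpha\in\Omega_{-1}\) which is small in \(C^\infty\). Define elements of \(\Omega_{-2}\) by
\[\gamma:=-i(\eta_-\alpha+\alpha^2\eta_+\alpha),\qquad\zeta:=\frac{\gamma-\alpha^4\bar\gamma}{1-|\alpha|^8}.\]
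Then \(\zeta+\alpha^4\bar\zeta=\gamma\). Put \(\lambda:=\zeta+\bar\zeta\). This is small, so \(F\) is Anosov by structural stability. The function
\[G:=-i\bar\zeta\alpha+(1+\alpha)(\eta_+\alpha-i\bar\zeta\alpha^2)+i\zeta\]
has degree at most \(2\), and
\begin{align*}
(1-\alpha)G&=\eta_+\alpha-\alpha^2\eta_+\alpha+i(\zeta+\alpha^4\bar\zeta)-i\lambda\alpha\\
&=\eta_+\alpha+\eta_-\alpha-i\lambda\alpha=F\alpha.
\end{align*}
Hence the function
\[u:=\log|1-\alpha|=-\sum_{n\geq1}\frac{\alpha^n+\bar\alpha^n}{2n}\]
satisfies \(Fu=f\), where \(f:=-\operatorname{Re}G\). So \(I(f)=0\), while \(u\) has infinite degree. By transitivity, any other smooth solution differs from \(u\) by a constant.
\end{proof}

\section{Entropy Production for Perturbations of Arbitrary Rank}

\begin{proof}[Proof of Theorem~\ref{entropy}]
We have \(\operatorname{div}\mathbf G_s=sVq\), and \(\rho_0\) is the normalised Liouville measure. The computation in \cite[Section 4]{Ai}, which rests on Ruelle's linear response formula, makes no use of the rank of \(q\). It gives \(e(0)=e'(0)=0\) and
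\[e''(0)=\lim_{T\to\infty}\frac1T\int_{SM}\Big(\int_0^T(Vq)\circ\varphi_t\,dt\Big)^2d\rho_0.\]
As recalled there, this variance vanishes exactly when \(Vq=Fa\) for some smooth \(a\). The function \(Vq\) has degree at most \(m\). So by Theorem~\ref{degree} any such \(a\) has degree at most \(m-1\).
\end{proof}

\end{document}
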